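\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\J}{\mathcal J}
\newcommand{\V}{\mathcal V}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\hyp}{\mathrm{hyp}}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
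\newtheorem{example}[theorem]{Example}
\newtheorem{point}[theorem]{}

\title[An $\infty$-topos with no subcanonical site]{Infinite joins and an $\infty$-topos\\ with no subcanonical site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Giraud's theorem, an ordinary Grothendieck topos is the category of sheaves on a small full subcategory of itself. We show that this fails for $\infty$-topoi: the hypercomplete sheaves on the Hilbert cube are not the sheaves on any subcanonical $\infty$-site. The obstruction is an acyclic inequality, expressed in terms of infinite joins of covers. For compact metrizable spaces it is the only obstruction.
\end{abstract}

\maketitle

\section*{Introduction}

A topos can be described from the outside, as a category of sheaves, or from the inside, by its exactness properties. Giraud's theorem \cite[Expos\'e~IV, \S1]{SGA4} reconciles the two descriptions by finding a site within the topos: any small generating full subcategory will do. The sites obtained in this way are \emph{subcanonical}, which means that their representable presheaves are sheaves. For $\infty$-topoi the internal description survives, but the standard passage to a site leaves an error. One recovers the $\infty$-topos from the sheaves only after inverting some $\infty$-connected maps, see \cite[\S6.2.4 and Proposition~6.5.2.19]{HTT} and the recent account by Anel, Biedermann, Finster, and Joyal \cite{ABFJ3}. The usual illustration is the Hilbert cube. Not every sheaf on its open subsets is hypercomplete \cite[Counterexample~6.5.4.8]{HTT}, and a sheaf need not be determined by its values on a basis \cite[Counterexample~20.4.0.1]{SAG}. Such examples concern one site at a time, and it is a well-known question whether a better choice of site always removes the error, see for instance \cite{Rezk}. We answer this question for the sites of Giraud's theorem.

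\begin{thm}\label{thm main}
None of the following $\infty$-topoi is equivalent to the $\infty$-category of sheaves on a small $\infty$-category with a subcanonical Grothendieck topology:
\begin{enumerate}
\item the hypercomplete sheaves on the Hilbert cube, or on any compact metrizable space which contains it;
\item the hypercompletion of the classifying $\infty$-topos of the profinite group $(\ZZ/2)^{\NN}$;
\item the hypercomplete \'etale sheaves on the spectrum of the field $\mathbb Q(t_0,t_1,\dots)$.
\end{enumerate}
\end{thm}

The site is allowed to have any cardinality and arbitrary mapping spaces, and it need not have any limits. This last point is where the difficulty lies. Sites with finite limits are ruled out by a short formal argument (Example~\ref{ex lex}), whose conclusion is false for subcanonical sites (Example~\ref{ex proper}). Apart from this remark on finite limits, we make no claim about sites which are not subcanonical.

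Connectivity cannot measure the error made by a site, since all the maps involved are $\infty$-connected. We express it instead in the style of the homotopy excision theorem of Chach\'olski, Scherer, and Werndli \cite{CSW}. They measure the failure of a push-out to be a pull-back by an \emph{acyclic inequality}: the total fiber is ``killed'', in the sense of \cite{Chacholski, Farjoun}, by a join. This point of view was carried over to $\infty$-topoi in \cite{ABFJ1, ABFJ2}. We do not apply the theorem of \cite{CSW} itself. We prove an estimate of the same kind for telescopes whose stages are defined only locally, the $k$-th one over a cover $U_k$. Their failure to commute with pull-backs is killed by the infinite joins
\[
U_m\ast U_{m+1}\ast U_{m+2}\ast\cdots,\qquad m\geq 0.
\]
We deduce in Theorem~\ref{thm inequality} that a single sequence of this form kills everything that a subcanonical site can invert. The meaning of ``kills'' is explained in Subsection~\ref{pt kills}. For spaces the inequality turns out to be an exact criterion.

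\medskip
\noindent{\bf Corollary~\ref{cor criterion}.}
\emph{For a compact metrizable space $K$ the following are equivalent:
\begin{enumerate}
\item $\Shv(K)^{\hyp}$ has a subcanonical site;
\item there is a sequence of covers whose infinite joins $U_m\ast U_{m+1}\ast\cdots$ kill all the $\infty$-connected maps of $\Shv(K)$;
\item $\Shv(K)^{\hyp}$ is the $\infty$-category of sheaves on some countable basis of $K$.
\end{enumerate}}
\medskip

On the Hilbert cube we then show that, for any sequence of covers, some sparser infinite join is not killed.

Several other ingredients have a history. Raptis and Sch\"appi \cite{RS} study the left exactness of locally filtered colimits in hypercomplete $\infty$-topoi, and Martini and Wolf \cite{MW} develop filtered colimits internally to any $\infty$-topos. Proposition~\ref{prop gap} is close to both, and its proof adapts that of \cite[Proposition~6.1.5.2]{HTT}. The use of dimension and of cup products to decide whether a join has a section goes back to Schwarz \cite{Schwarz}. Refining a sequence of covers by families of disjoint open sets is the idea of Haver's property~C \cite{Haver}.

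\section{Notation and conventions}
\label{sec notation}
We begin by fixing the topoi we work in and by recalling what we need about joins and acyclic inequalities.

\begin{point}{\bf Topoi.}
We use the language of \cite{HTT}. From now on topos means $\infty$-topos, a site is a small $\infty$-category with a Grothendieck topology, and all limits and colimits are homotopical. An object is \emph{contractible} if it is equivalent to the terminal object $1$. A \emph{section} of $A$ is a map $1\to A$, and $A$ is a \emph{cover} if $A\to 1$ is an effective epimorphism.

A functor is \emph{algebraic} if it preserves colimits and finite limits. Algebraic functors between topoi preserve monomorphisms, effective epimorphisms, truncated objects, and $\infty$-connected maps. An $\infty$-connected map between truncated objects is an equivalence. Colimits in a topos are universal and satisfy \emph{descent} \cite[Theorem~6.1.3.9]{HTT}: if all naturality squares of a transformation $X_i\to Z_i$ are pull-backs, then $X_i\simeq Z_i\times_{\colim Z}\colim X$ for every~$i$.

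Let $C$ be a site. A colimit preserving functor defined on $\Shv(C)$ is determined by its restriction to $C$. If $C$ has finite limits, then a left exact functor from $C$ to a topos, which takes covering families to effectively epimorphic ones, extends to an algebraic functor on $\Shv(C)$ \cite[Proposition~6.2.3.20]{HTT}.
\end{point}

\begin{point}{\bf The ambient topos.}\label{pt ambient}
Throughout the article $\F=\Shv(C)$ denotes one of the following:
\begin{itemize}
\item $\Shv(K)$, where $K$ is a compact metric space and $C$ is its poset of open subsets;
\item $\Shv(BG)$, where $G$ is a metrizable profinite group and $C$ is the category of finite continuous $G$-sets, with the jointly surjective families as coverings.
\end{itemize}
We view the objects of $C$ as $0$-truncated objects of $\F$. In the first case every point $p$ of $K$ gives a stalk $X_p=\colim_{V\ni p}X(V)$. In the second case we use a single point $p$, with stalk $X_p=\colim_H X(G/H)$, where $H$ runs over the open normal subgroups. Stalks are algebraic functors, and they detect isomorphisms of sheaves of sets. Hence a map of $\F$ is an effective epimorphism if and only if it is surjective on $\pi_0$ of all stalks. It is $\infty$-connected if and only if it is an equivalence on all stalks.

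A \emph{cotopological localization} is an algebraic functor $q\colon\F\to\E$ to a topos, which has a fully faithful right adjoint and inverts only $\infty$-connected maps. We regard $\E$ as a full subcategory of $\F$. It contains all truncated objects, and the stalks restrict to algebraic functors on $\E$. The hypercompletion $\F^{\hyp}$ is the case where all $\infty$-connected maps are inverted.
\end{point}

\begin{point}{\bf Subcanonical sites.}\label{pt sites}
We say that a topos $\E$ \emph{has a subcanonical site} if there is an equivalence $\E\simeq\Shv(D)$, where all representable presheaves on the site $D$ are sheaves. The Yoneda embedding then identifies $D$ with a full subcategory of $\E$. The inclusion of sheaves in presheaves becomes
\[
N\colon\E\to\PSh(D),\qquad NX=\Map(-,X)|_D .
\]
Every sheaf receives an effective epimorphism from a coproduct of representables, and covering sieves give effectively epimorphic families. If $\E$ is a cotopological localization of $\F$, we therefore have, for every point $p$:
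\begin{itemize}
\item[(S1)] for $X$ in $\E$, every element of $\pi_0X_p$ lifts along some map $d\to X$ with $d$ in~$D$;
\item[(S2)] for a covering sieve $R$ on $d$, every element of $\pi_0d_p$ lifts along some member $d'\to d$ of $R$.
\end{itemize}
\end{point}

\begin{point}{\bf Joins.}\label{pt joins}
The join $A\ast B$ of two objects of a topos is the push-out of $A\leftarrow A\times B\to B$. For $S\subset\NN$, let $\PP_S$ be the poset of non-empty finite subsets of $S$, with an arrow $\sigma\to\tau$ when $\tau\subset\sigma$. We write $\PP=\PP_\NN$. Given a sequence of objects $U=(U_0,U_1,\dots)$, we set
\[
U_\sigma=\prod_{k\in\sigma}U_k,\qquad J_S(U)=\colim_{\sigma\in\PP_S}U_\sigma .
\]
For finite $S$ this is the iterated join of the $U_k$ with $k\in S$. In general it is the filtered colimit of these finite joins. Thus $J_{S\amalg S'}(U)\simeq J_S(U)\ast J_{S'}(U)$, and algebraic functors commute with $J_S$. The \emph{tails} of $U$ are the members of the set
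\[
\J(U)=\{J_{[m,\infty)}(U)\mid m\geq 0\}.
\]

\begin{lemma}\label{lem joins}
\begin{enumerate}
\item If $S$ contains pairwise disjoint subsets $S_0,S_1,\dots$ such that every $J_{S_j}(U)$ has a section, then $J_S(U)$ is contractible.
\item If $S$ is finite and the $U_k$ are subobjects of $1$, then $J_S(U)$ is their union.
\item If $S$ is finite and $\alpha_k\in H^*(1;\mathbb F_2)$ vanishes on $U_k$, then $\prod_{k\in S}\alpha_k$ vanishes on $J_S(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $A_n$ be the join indexed by $S\setminus\bigcup_{j>n}S_j$. Then $J_S(U)=\colim A_n$, and the map $A_n\to A_{n+1}=A_n\ast J_{S_{n+1}}(U)$ factors through $A_n\ast 1\simeq 1$. So the colimit is contractible. Statement (2) holds because the union of two subobjects is their push-out over the intersection. For (3) it is enough to treat two objects $A$ and $B$. The two classes lift to the cofibers of $A_+\to 1_+$ and $B_+\to 1_+$. Their product lifts to the smash product of these cofibers, which is the cofiber of $(A\ast B)_+\to 1_+$.
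\end{proof}

By (1), an infinite join of non-empty spaces is contractible. Looking at stalks, we see that an infinite join of covers in $\F$ is $\infty$-connected. It need not be contractible.
\end{point}

\begin{point}{\bf Acyclic inequalities.}\label{pt kills}
Let $M$ be a set of objects of a topos and let $f$ be a map in it. We say that $M$ \emph{kills} $f$, and write $f>M$, if $f$ is inverted by every algebraic functor to a topos which makes all members of $M$ contractible.

By \cite{ABFJ2}, this amounts to saying that $f$ lies in the acyclic class generated by the maps $A\to 1$, for $A$ in $M$, and their iterated diagonals. In the terms of \cite{CSW}, the fibers of $f$ are killed by the members of $M$ together with their iterated loop objects. We will only use the definition.
\end{point}

\section{The main inequality and examples}
\label{sec main}
The next theorem bounds what can be inverted by passing to a subcanonical site. Recall that $\F$ is one of the topoi of Subsection~\ref{pt ambient}.

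\begin{theorem}\label{thm inequality}
Let $q\colon\F\to\E$ be a cotopological localization such that $\E$ has a subcanonical site. Then there is a sequence $U$ of covers in $\F$ such that $f>\J(U)$ for every map $f$ inverted by $q$.
\end{theorem}

We prove it in Section~\ref{sec proof inequality}. Combined with a construction of bases, which is the subject of Section~\ref{sec bases}, it gives the criterion announced in the introduction. A basis of $K$ is always regarded as a site by declaring that a sieve on $V$ covers when the union of its members is $V$. This site is subcanonical.

\begin{corollary}\label{cor criterion}
For a compact metrizable space $K$ the following are equivalent:
\begin{enumerate}
\item $\Shv(K)^{\hyp}$ has a subcanonical site;
\item there is a sequence $U$ of covers such that $f>\J(U)$ for every $\infty$-connected map $f$ of $\Shv(K)$;
\item $\Shv(K)^{\hyp}\simeq\Shv(D)$ for some countable basis $D$ of $K$.
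\end{enumerate}
\end{corollary}

The following two examples compare Theorem~\ref{thm inequality} with what can be said for formal reasons. The first one is probably known to experts.

\begin{example}\label{ex lex}
Let $q\colon\F\to\E$ be a cotopological localization and suppose that $\E\simeq\Shv(D)$, where $D$ has finite limits. The composite $D\to\E\subset\F$ is left exact, and it takes covering families to families which are jointly surjective on stalks. It extends to an algebraic functor $s\colon\E\to\F$ with $qs\simeq\mathrm{id}$. For $X$ in $C$, the object $sX$ is $0$-truncated, so that $sX\simeq qsX\simeq X$, naturally in $X$. Hence $sq\simeq\mathrm{id}$, and $q$ is an equivalence. Thus no proper cotopological localization of $\F$ has a site with finite limits.
\end{example}

\begin{example}\label{ex proper}
A proper cotopological localization can have a subcanonical site. Let $K$ be the Hilbert cube and let $W$ be the sequence of covers constructed in Section~\ref{sec proof main}. The join $J_\NN(W)$ has no section, by Lemma~\ref{lem no section}. Proposition~\ref{prop basis} provides a basis $D$ such that $\Shv(K)\to\Shv(D)$ is a cotopological localization which makes this join contractible. So the conclusion of Theorem~\ref{thm inequality} cannot be improved to that of Example~\ref{ex lex}.
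\end{example}

\section{Twisted sequences}
\label{sec twisted}
Sequential colimits commute with pull-backs. In this section we estimate what remains of this fact when the $k$-th term of the sequence is defined only over an object $U_k$. We fix a topos $\Y$ and a sequence $U$ of objects of $\Y$, and we also write $U$ for the functor $\sigma\mapsto U_\sigma$ on $\PP$. For any functor $Y$ on $\PP$ we abbreviate $Y_{\{k\}}$ to $Y_k$.

\begin{definition}
A \emph{twisted sequence} is an object $Y$ of $\Fun(\PP,\Y)_{/U}$ such that, for every $\sigma$ with minimum $k$, the map $Y_\sigma\to Y_k\times_{U_k}U_\sigma$ is an equivalence. Its \emph{telescope} is $|Y|=\colim_{\PP}Y$. The full subcategory of twisted sequences is denoted by $\Seq(U)$.
\end{definition}

Informally, we are given an object $Y_k(u)$ for each $u$ in $U_k$, and coherent maps $Y_k(u)\to Y_l(v)$ for all $k<l$ and all $u$, $v$. Since base change is algebraic, $\Seq(U)$ is closed under colimits and finite limits in $\Fun(\PP,\Y)_{/U}$. In particular its colimits are universal. An algebraic functor $g$ sends $\Seq(U)$ to $\Seq(gU)$ and commutes with telescopes. The \emph{constant} twisted sequence with value $A$ is $\sigma\mapsto A\times U_\sigma$. We call $Y$ \emph{eventually constant} if its restriction to some $\PP_{[m,\infty)}$ is constant.

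\begin{lemma}\label{lem pushout}
Let $Y$ be a twisted sequence, let $S\subset\NN$ have minimum $m$, and put $S'=S\setminus\{m\}$. There is a push-out square
\[
\xymatrix@C=1.5pc@R=1.5pc{
Y_m\times J_{S'}(U)\ar[r]\ar[d] & \colim_{\PP_{S'}}Y\ar[d]\\
Y_m\ar[r] & \colim_{\PP_S}Y .}
\]
Consequently the map $\colim_{\PP_{[m,\infty)}}Y\to|Y|$ is killed by $\J(U)$ for every $m$.
\end{lemma}

\begin{proof}
The poset $\PP_S$ consists of $\{m\}$ and of the sets $\tau$ and $\{m\}\cup\tau$ for $\tau$ in $\PP_{S'}$. The usual decomposition of a punctured cube gives the square, with $\colim_\tau Y_{\{m\}\cup\tau}$ in the upper left corner. As $Y_{\{m\}\cup\tau}\simeq Y_m\times U_\tau$, this corner is $Y_m\times J_{S'}(U)$. An algebraic functor which contracts $J_{S'}(U)$ inverts the left vertical map, hence the right one. The last claim follows by induction on $m$.
\end{proof}

This is our version of the inequality between parallel maps in a push-out square, \cite[Proposition~3.1]{CSW}. When the tails are contractible, it allows us to discard finitely many terms of a twisted sequence without changing the telescope.

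\begin{lemma}\label{lem free}
The functor $\Seq(U)\to\Y_{/U_k}$, $Y\mapsto Y_k$, has a left adjoint $L_k$, given by
\[
(L_kA)_\tau=\begin{cases}A\times U_{\tau\setminus\{k\}}&\text{if }\min\tau\geq k,\\ \emptyset&\text{otherwise,}\end{cases}
\]
where $U_\emptyset=1$. The objects $L_kA$ are eventually constant, and they generate $\Seq(U)$ under colimits.
\end{lemma}

\begin{proof}
Let $Q\subset\PP$ consist of the sets with minimum $k$. Define $L_kA$ as the left Kan extension to $\PP$ of the functor $\sigma\mapsto A\times_{U_k}U_\sigma$ on $Q$. The poset $Q_{/\tau}$ is empty if $\min\tau<k$, and it has the terminal object $\{k\}\cup\tau$ otherwise. This gives the displayed formula, which shows that $L_kA$ is a twisted sequence, constant on $\PP_{[k+1,\infty)}$ with value $A$. For a twisted sequence $Y$, the restriction $Y|_Q$ is the base change of $Y_k$ along $U|_Q\to U_k$. Since $\{k\}$ is terminal in $Q$, we obtain
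\[
\Map_{/U}(L_kA,Y)\simeq\Map_{/U_k}\bigl(\colim_Q L_kA,\,Y_k\bigr)\simeq\Map_{/U_k}(A,Y_k).
\]
The functor $\Seq(U)\to\prod_k\Y_{/U_k}$ is conservative, preserves colimits, and has a left adjoint. It is therefore monadic, and every twisted sequence is the realization of its bar resolution \cite[\S4.7.3]{HA}. The terms of this resolution are coproducts of objects $L_kA$.
\end{proof}

We can now estimate the total fiber of a square of telescopes.

\begin{proposition}\label{prop gap}
For any maps $X\to Z\leftarrow Y$ of twisted sequences, the comparison map
\[
\gamma\colon|X\times_ZY|\longrightarrow|X|\times_{|Z|}|Y|
\]
satisfies $\gamma>\J(U)$. If all tails of $U$ are contractible, then the telescope functor $\Seq(U)\to\Y$ is algebraic.
\end{proposition}

\begin{proof}
Algebraic functors commute with the construction of $\gamma$, so we may assume that the tails are contractible. The telescope preserves colimits, and it sends the terminal object $U$ to $J_\NN(U)\simeq 1$. It remains to show that $\gamma$ is an equivalence. Call $Z$ \emph{good} if this is so for all $X$ and $Y$ over $Z$.

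We first show that an eventually constant $Z$ is good. By Lemma~\ref{lem pushout} we may discard finitely many terms, and so assume that $Z$ is constant, with value $B$. By universality of colimits, the source and the target of $\gamma$ preserve colimits as functors of $X\in\Seq(U)_{/Z}$. By Lemma~\ref{lem free} we may thus take $X=L_kA$. The map $X\to Z$ is then adjoint to a map $A\to B\times U_k$ over $U_k$, that is, to a map $h\colon A\to B$. On $\PP_{[k+1,\infty)}$ it is given by $h\times U_\tau$. We discard the terms up to the $k$-th one. The map $\gamma$ becomes
\[
\colim_\tau\,(A\times_BY_\tau)\longrightarrow A\times_B\colim_\tau Y_\tau ,
\]
which is an equivalence.

Next we show that a colimit $Z=\colim Z^i$ of good objects is good. For $Y$ over $Z$ put $Y^i=Y\times_ZZ^i$, so that $Y\simeq\colim Y^i$. For an arrow $i\to j$ we have $Y^i\simeq Y^j\times_{Z^j}Z^i$. Since $Z^j$ is good, the naturality squares of $|Y^i|\to|Z^i|$ are pull-backs. Descent in $\Y$ gives
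\[
|Y^i|\simeq|Y|\times_{|Z|}|Z^i| .
\]
We apply this to $X$, to $Y$, and to $X\times_ZY$. It shows that the base change of $\gamma$ along $|Z^i|\to|Z|$ is the comparison map for $X^i\to Z^i\leftarrow Y^i$, which is an equivalence. As $|Z|=\colim|Z^i|$, the map $\gamma$ is an equivalence.

By Lemma~\ref{lem free}, every twisted sequence is good.
\end{proof}

In spaces the twisting can be undone, which is how we will compute stalks.

\begin{lemma}\label{lem untwist}
Let $\Y$ be the topos of spaces and choose a point $u_k$ in each $U_k$. For a twisted sequence $Y$, let $Y^u_\sigma$ be the fiber of $Y_\sigma$ over $(u_k)_{k\in\sigma}$. Then the inclusions of the fibers induce a natural equivalence
\[
\colim\bigl(Y^u_0\to Y^u_1\to\cdots\bigr)\simeq|Y| ,
\]
where the maps of the sequence are $Y^u_k\simeq Y^u_{\{k,k+1\}}\to Y^u_{k+1}$.
\end{lemma}

\begin{proof}
The diagram $Y^u$ is a twisted sequence over $(1,1,\dots)$. The tails of this sequence and those of $U$ are contractible. By Lemma~\ref{lem pushout}, the map $|Y^u|\to|Y|$ is an equivalence when $Y$ is eventually constant. Both sides preserve colimits, so by Lemma~\ref{lem free} it is always an equivalence. Finally, Lemma~\ref{lem pushout} applied to the intervals $[m,n]$ shows that $Y^u_n\to\colim_{\PP_{[0,n]}}Y^u$ is an equivalence. We conclude by taking the colimit over $n$.
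\end{proof}

\section{Reduction to twisted sequences}
\label{sec atlas}
In this section and the next, $\E$ is a cotopological localization of $\F$ and $D\subset\E$ is a subcanonical site for it. We know very little about the objects of $D$. However, they can be inserted between a neighborhood of a point and a much smaller one, and since $D$ is full this produces morphisms of $D$. We record the resulting structure in a definition.

\begin{definition}\label{def atlas}
An \emph{atlas} consists of the following data.
\begin{enumerate}
\item A sequence $U$ of $0$-truncated covers in $\F$, and decompositions $U_\sigma=\coprod_{e\in I_\sigma}U_e$ into non-empty summands, such that every projection $U_\sigma\to U_\tau$ maps each summand $U_e$ into some summand $U_{e'}$. We then write $e\to e'$. This makes $\Lambda=\coprod_\sigma I_\sigma$ a poset over $\PP$.
\item A functor $z\colon\Lambda^{\mathrm{op}}\to D$ which inverts the arrows lying over those $\sigma\to\tau$ for which $\min\sigma=\min\tau$.
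\item Maps $s_e\colon U_e\to z_e$ such that, for every $e\to e'$, the composite $U_e\to U_{e'}\to z_{e'}\to z_e$ is homotopic to $s_e$.
\item For every point $p$, elements $u_k\in(U_k)_p$.
\end{enumerate}
For a point $p$, let $e(\sigma)$ be the summand whose stalk contains $(u_k)_{k\in\sigma}$, and put $z^p_k=z_{e(\{k\})}$. These objects form a tower, with maps $z^p_{k+1}\to z_{e(\{k,k+1\})}\simeq z^p_k$. We require that, for all $p$ and all $X$ in $\E$, the map
\begin{equation}\label{eq germs}
\colim_k\pi_0\Map(z^p_k,X)\longrightarrow\pi_0X_p,\qquad f\mapsto f s_{e(\{k\})}(u_k),
\end{equation}
be a bijection.
\end{definition}

\begin{proposition}\label{prop atlas}
An atlas exists.
\end{proposition}

\begin{proof}
To avoid questions of coherence we represent objects of $D\subset\PSh(C)$ by simplicial presheaves on $C$. A map from an object of $C$ is represented by a vertex. A map to an object of $C$ factors through the presheaf of components. Both are therefore strict maps of simplicial presheaves. We will define $z$ as a strict functor, built from such maps. Since $D$ is a full subcategory of $\PSh(C)$, it yields a functor to~$D$.

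\smallskip
\emph{The case of a space $K$.} Write $B(x,r)$ for the open balls. We claim that for any $r>0$ there is $0<r'<r/3$ such that, for all $x$, the inclusion $B(x,3r')\subset B(x,r)$ factors through an object of $D$. Indeed, by (S1), every $y\in K$ has an open neighborhood $V_y$ admitting maps $V_y\to d\to B(y,r/2)$ with $d$ in $D$. By the Lebesgue number lemma, for small $r'$ every ball $B(x,3r')$ lies in some $V_y$. For such a $y$ we have $B(y,r/2)\subset B(x,r)$, which proves the claim.

Set $r_0=1$ and $r_{k+1}=r_k'$. For all $x$ and $k$ choose maps
\[
B(x,3r_{k+1})\xrightarrow{\ s_{x,k}\ }z_{x,k}\longrightarrow B(x,r_k),\qquad z_{x,k}\in D .
\]
Let $U_k=\coprod_{x\in K}B(x,r_{k+1})$. Let $I_\sigma$ be the set of those $e=(x_k)_{k\in\sigma}$ for which $U_e=\bigcap_{k\in\sigma}B(x_k,r_{k+1})$ is non-empty. For such an $e$, and $k<l$ in $\sigma$, the inequality $r_l+r_{l+1}+r_{k+1}\leq 3r_{k+1}$ gives $B(x_l,r_l)\subset B(x_k,3r_{k+1})$. We obtain a map
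\begin{equation}\label{eq transition}
z_{x_l,l}\longrightarrow B(x_l,r_l)\subset B(x_k,3r_{k+1})\xrightarrow{\ s_{x_k,k}\ }z_{x_k,k}.
\end{equation}
These maps compose strictly, because a simplicial presheaf has at most one map to an open set. Put $z_e=z_{x_k,k}$ with $k=\min\sigma$. On arrows, let $z$ be the identity if the minimum is unchanged and the map (\ref{eq transition}) otherwise. Let $s_e$ be the restriction of $s_{x_k,k}$. Conditions (1)--(3) then hold.

For a point $p$, take $u_k$ in the summand $B(p,r_{k+1})$, so that $z^p_k=z_{p,k}$. The maps
\[
\cdots\to z_{p,k+1}\to B(p,r_{k+1})\to z_{p,k}\to B(p,r_k)\to\cdots
\]
interleave this tower with a basis of neighborhoods of $p$. Hence (\ref{eq germs}) is bijective.

\smallskip
\emph{The case of a group $G$.} Apply (S1) to the base coset of $G/H$. It shows that, for every sufficiently small open normal subgroup $H'\subset H$, the projection $G/H'\to G/H$ factors through an object of $D$. As $G$ is metrizable, we can find open normal subgroups $H_0\supset H_1\supset\cdots$ forming a basis of neighborhoods of the identity, together with factorizations
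\[
G/H_{k+1}\xrightarrow{\ s_k\ }z_k\xrightarrow{\ b_k\ }G/H_k,\qquad z_k\in D,
\]
of the projections. Let $U_k=G/H_{k+1}$ and decompose $U_\sigma$ into its orbits. Let $e$ be the orbit of $(g_kH_{k+1})_{k\in\sigma}$. For $k<l$ in $\sigma$, there is a unique $G$-map $\phi_{lk}\colon G/H_l\to G/H_{k+1}$ which sends $g_lH_l$ to $g_kH_{k+1}$. It depends only on the orbit. In place of (\ref{eq transition}) we use $s_k\phi_{lk}b_l\colon z_l\to z_k$. These maps compose strictly, since $\phi_{lk}b_ls_l\phi_{jl}=\phi_{jk}$ for $k<l<j$. For $k=\min\sigma$, put $z_e=z_k$ and let $s_e$ be the composite $U_e\to U_k\to z_k$. Condition (3) holds because $\phi_{lk}b_ls_l$ sends $g_lH_{l+1}$ to $g_kH_{k+1}$.

Finally, let the $u_k$ be the base cosets. The tower $z^p_k=z_k$ is interleaved with the tower of projections between the $G/H_k$, so (\ref{eq germs}) is again bijective.
\end{proof}

\section{The proof of Theorem~\ref{thm inequality}}
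\label{sec proof inequality}
Fix an atlas, with sequence of covers $U$. Let $g\colon\F\to\Y$ be an algebraic functor to a topos which makes all tails of $U$ contractible. We have to show that $g$ inverts every map inverted by $q$. We will do so by factoring $g$ through $q$.

\begin{point}{\bf An algebraic functor on presheaves.}
For a presheaf $Y$ on $D$, the assignment $e\mapsto U_e\times Y(z_e)$ is a functor $\Lambda\to\F$. Let $tY$ be its left Kan extension along $\Lambda\to\PP$. As $\Lambda$ is the category of elements of the functor $\sigma\mapsto I_\sigma$, we have
\[
(tY)_\sigma=\coprod_{e\in I_\sigma}U_e\times Y(z_e).
\]
By \ref{def atlas}\,(2) this is a twisted sequence. Over each $U_e$ it is the constant sheaf with value $Y(z_e)$, so the functor $t\colon\PSh(D)\to\Seq(U)$ is algebraic. Lemma~\ref{lem untwist} computes the stalks of its telescope:
\begin{equation}\label{eq stalk}
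|tY|_p\simeq\colim_kY(z^p_k).
\end{equation}
Define $\rho\colon\PSh(D)\to\Y$ by $\rho Y=g|tY|\simeq|gtY|$. The tails of $gU$ are contractible, so $\rho$ is algebraic by Proposition~\ref{prop gap}.
\end{point}

\begin{point}{\bf Covering sieves.}
Let $R\subset Nd$ be a covering sieve on an object $d$ of $D$. We claim that $|tR|\to|tNd|$ is an effective epimorphism. By (\ref{eq stalk}) we must show that, for any map $f\colon z^p_k\to d$, the composite $z^p_n\to z^p_k\to d$ belongs to $R$ for large $n$.

By (S2), the image of $f$ in $\pi_0d_p$ lifts along some member $d'\to d$ of $R$. By surjectivity of (\ref{eq germs}) for $d'$, the lift comes from a map $f'\colon z^p_l\to d'$ in $\E$. By injectivity of (\ref{eq germs}) for $d$, the two resulting maps $z^p_n\to d$ are homotopic for large $n$. Since $D$ is full in $\E$, the map $f'$ is a morphism of $D$. This proves the claim.

Thus $\rho R\to\rho Nd$ is an effective epimorphism. It is also a monomorphism, because $\rho$ is left exact, and so it is an equivalence. The colimit preserving functor $\rho$ therefore factors through sheafification, and the induced functor $\rho N\colon\E\to\Y$ preserves colimits \cite[Proposition~5.5.4.20]{HTT}.
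\end{point}

\begin{point}{\bf Comparison with $g$.}
Let $X$ be an object of $C$. The spaces $\Map(z_e,X)$ are discrete. Composition with $s_e$ defines maps of sheaves of sets
\[
U_e\times\Map(z_e,X)\longrightarrow X .
\]
By \ref{def atlas}\,(3) they form a cocone on $\Lambda$, which is natural in $X$. No higher coherence is needed, as all objects involved are $0$-truncated. We obtain a natural map $|tNX|\to X$. Under (\ref{eq stalk}), its stalks are the bijections (\ref{eq germs}), so it is $\infty$-connected. Applying $g$ gives a natural $\infty$-connected map $\rho NX\to gX$. Its source and target are $0$-truncated, because $\rho$, $N$, and $g$ are left exact. Hence it is an equivalence.

The colimit preserving functors $\rho Nq$ and $g$ thus agree on $C$, and so they agree on $\F$. In particular $g$ inverts every map inverted by $q$. This proves Theorem~\ref{thm inequality}.\qed
\end{point}

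\section{Sheaves on a basis}
\label{sec bases}
We now show that for spaces any sequence of tails can be contracted by passing to a suitable basis. This section is needed for Corollary~\ref{cor criterion}, but not for Theorem~\ref{thm main}.

\begin{proposition}\label{prop basis}
Let $U$ be a sequence of covers in $\Shv(K)$. There is a countable basis $D$ of $K$ and a cotopological localization $q\colon\Shv(K)\to\Shv(D)$ which makes all tails of $U$ contractible.
\end{proposition}

\begin{proof}
Let first $D$ be any basis. The restriction $\PSh(C)\to\PSh(D)$ is algebraic and has a fully faithful right adjoint. It takes covering sieves to locally surjective monomorphisms. After sheafification it therefore induces an algebraic functor $q\colon\Shv(K)\to\Shv(D)$ with a fully faithful right adjoint. Stalks can be computed on $D$, and they invert its covering sieves. So they factor through $q$, which is thus cotopological.

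Now choose an injection $n\colon\NN\times\NN\to\NN$. For every $k$, choose a finite cover $\V_k$ of $K$ by non-empty open sets of diameter less than $2^{-k}$, none of which contains another, such that $U_{n(j,k)}$ has a section over each of them for all $j\leq k$. The union $D$ of the $\V_k$ is a countable basis. The sets $S_j=\{n(j,k)\mid k\geq j\}$ are pairwise disjoint, and every interval $[m,\infty)$ contains all but finitely many of them. By Lemma~\ref{lem joins}\,(1), it suffices to show that each $qJ_{S_j}(U)$ has a section.

Fix $j$. Call a member of $D$ exceptional if it belongs to no $\V_k$ with $k\geq j$. There are finitely many exceptional sets. They have positive diameter, since an open singleton belongs to $\V_k$ for all large $k$. Let $R\subset D$ consist of the sets which contain no exceptional one. Then $R$ is downward closed and contains $\V_k$ for large $k$. The subobject of $1$ it defines in $\PSh(D)$ is the colimit of the representables it contains, and it becomes contractible after sheafification. In other words, $q(\colim_{V\in R}V)\simeq 1$.

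For each $V$ in $R$ choose $k(V)\geq j$ with $V\in\V_{k(V)}$, and a map $V\to U_{n(j,k(V))}$. Distinct comparable sets have distinct labels $k(V)$. Let $\operatorname{Ch}(R)$ be the poset of finite non-empty chains in $R$, ordered by reverse inclusion. For a chain $c$, the product of the chosen maps is a map
\[
\min c=\prod_{V\in c}V\longrightarrow U_{\sigma(c)},\qquad\sigma(c)=\{n(j,k(V))\mid V\in c\},
\]
which is natural in $c$. The functor $\min\colon\operatorname{Ch}(R)\to R$ is cofinal. Indeed, the chains $c$ with $V\subset\min c$ form the subdivision of a poset with least element $V$. We obtain a map
\[
\colim_{V\in R}V\simeq\colim_{c\in\operatorname{Ch}(R)}\min c\longrightarrow J_{S_j}(U),
\]
and applying $q$ gives the required section.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor criterion}]
Theorem~\ref{thm inequality} shows that (1) implies (2). Assume (2), and let $q$ be as in Proposition~\ref{prop basis}. It contracts the tails, so it inverts all $\infty$-connected maps. It inverts no other maps, so it is the hypercompletion. This gives (3). Finally (3) implies (1), since a basis is a subcanonical site.
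\end{proof}

\section{Joins over the infinite torus}
\label{sec torus}
To show that an acyclic inequality fails, we need an algebraic functor which contracts some joins and not others. We will use restriction to a sparse subtorus.

Let $T=\prod_{i\in\NN}S^1$, where $S^1$ is the unit circle in $\mathbb C$. For $S\subset\NN$, let $T_S\subset T$ consist of the points $x$ with $x_i=1$ for all $i\notin S$. Let $\alpha_i\in H^1(T;\mathbb F_2)$ be the pull-back of the generator of $H^1(S^1;\mathbb F_2)$ along the $i$-th projection.

\begin{lemma}\label{lem sparse}
For any sequence $U$ of covers in $\Shv(T)$, there is an infinite set $S\subset\NN$ such that all tails of $U$ become contractible on $T_S$.
\end{lemma}

\begin{proof}
A cover has a section near every point. By compactness, there are integers $n_0<n_1<\cdots$ and finite open covers $\V_k$ of $T$ such that $U_k$ has a section over each member of $\V_k$, and these members depend only on the coordinates $x_i$ with $i<n_k$. Let
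\[
S=\{n_0,n_2,n_4,\dots\}.
\]
By Lemma~\ref{lem joins}\,(1), it is enough to show that $U_m\ast\dots\ast U_{2m}$ has a section over $T_S$ for every $m$.

Exactly $m$ elements of $S$ are smaller than $n_{2m}$. Hence the restrictions of $\V_m,\dots,\V_{2m}$ to $T_S$ are pulled back from open covers of a torus $T'$ of dimension $m$, along a projection $T_S\to T'$. Triangulate $T'$ so finely that the closed star of every vertex lies in a member of each of these covers. For $0\leq i\leq m$, consider the open stars, in the barycentric subdivision, of the barycenters of the $i$-simplices. Let $P_i\subset T_S$ be the preimage of their union. For fixed $i$ these stars are pairwise disjoint, so $U_{m+i}$ has a section over $P_i$. The sets $P_0,\dots,P_m$ cover $T_S$. By Lemma~\ref{lem joins}\,(2), we get a map
\[
1\simeq P_0\ast\dots\ast P_m\longrightarrow(U_m\ast\dots\ast U_{2m})|_{T_S}
\]
in $\Shv(T_S)$.
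\end{proof}

However sparse $S$ may be, the space $T_S$ is still an infinite torus, and so some infinite join survives on it.

\begin{lemma}\label{lem no section}
Let $W$ be a sequence of objects of $\Shv(T)$ such that $\alpha_i$ vanishes on $W_i$ for every $i$. Then, for every infinite $S\subset\NN$, the join $J_S(W)$ has no section over $T_S$.
\end{lemma}

\begin{proof}
The global sections functor of a compact Hausdorff space preserves filtered colimits of sheaves of spaces \cite[\S7.3.4]{HTT}. A section of $J_S(W)$ over $T_S$ would therefore come from a section of $J_{S'}(W)$, for some finite $S'\subset S$. We restrict it to the finite-dimensional torus $T_{S'}$. By Lemma~\ref{lem joins}\,(3), the class $\prod_{i\in S'}\alpha_i$ vanishes on $J_{S'}(W)$, and hence on $T_{S'}$. This is absurd, as it generates the top cohomology group of that torus.
\end{proof}

\section{Proof of Theorem~\ref{thm main}}
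\label{sec proof main}
Each topos in the statement is the hypercompletion of a topos $\F$ as in Subsection~\ref{pt ambient}. For (3), we take for $G$ the absolute Galois group of $\mathbb Q(t_0,t_1,\dots)$, which is metrizable because the field is countable. In each case we first construct an algebraic functor $g\colon\F\to\Shv(T)$ and a sequence $W$ of covers in $\F$ such that $\alpha_i$ vanishes on $gW_i$.

In case (1), the torus $T$ embeds in the Hilbert cube, hence in $K$. Let $g$ be the restriction to $T$ and put
\[
W_i=\bigl(K\setminus\{x\in T\mid x_i=1\}\bigr)\amalg\bigl(K\setminus\{x\in T\mid x_i=-1\}\bigr).
\]
This is a cover. On each summand of $gW_i$ the $i$-th projection lands in an arc, so $\alpha_i$ vanishes there.

In cases (2) and (3) there are continuous homomorphisms $\iota\colon\widehat\ZZ^{\NN}\to G$ and $\chi_i\colon G\to\ZZ/2$ such that $\chi_i\iota$ is the $i$-th projection reduced modulo $2$. This is clear in case (2). In case (3), embed the field in the union of the iterated Laurent series fields $\mathbb C((t_0))\cdots((t_n))$. An algebraic closure of this union is obtained by adjoining all roots of the $t_i$, and its absolute Galois group is $\widehat\ZZ^{\NN}$. We take for $\iota$ the restriction map and for $\chi_i$ the character defined by $\sqrt{t_i}$.

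In both cases, a finite $G$-set becomes through $\iota$ a finite $\widehat\ZZ^{\NN}$-set. The action factors through some $\widehat\ZZ^n$, so it determines a finite covering space of $(S^1)^n$, and hence one of $T$. This functor preserves finite limits and jointly surjective families, and so it extends to an algebraic functor $g\colon\F\to\Shv(T)$. Let $W_i$ be the set $\ZZ/2$, with $G$ acting through $\chi_i$. Then $gW_i$ is the double covering classified by $\alpha_i$, on which $\alpha_i$ vanishes.

Suppose now that $\F^{\hyp}$ has a subcanonical site. By Theorem~\ref{thm inequality}, there is a sequence $U$ of covers such that $\J(U)$ kills all $\infty$-connected maps of $\F$. Apply Lemma~\ref{lem sparse} to $gU$. It gives an infinite set $S$ such that the algebraic functor
\[
g_S\colon\F\xrightarrow{\ g\ }\Shv(T)\longrightarrow\Shv(T_S)
\]
makes all tails of $U$ contractible. The object $J_S(W)$ is an infinite join of covers, so it is $\infty$-connected, and therefore
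\[
\bigl(J_S(W)\to 1\bigr)>\J(U).
\]
It follows that $g_SJ_S(W)$ is contractible. But by Lemma~\ref{lem no section} it has no section. This contradiction proves the theorem.\qed

\end{document}
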